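# A short proof that every integer is a Seifert fibered slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motegi and Song proved that every integer is the slope of a small Seifert fibered surgery on a tunnel number one hyperbolic knot in $S^3$. We give a short proof using the axis of the closed braid $\sigma_1^2\sigma_2^{-2}$. It needs no branched covers, no sequences of diagrams and no special cases, and it gives infinitely many knots for each slope.

## 1. Introduction

**Theorem 1** (Motegi–Song [MS]). *For each integer $n$ there is a tunnel number one hyperbolic knot in $S^3$ whose $n$-surgery is a Seifert fiber space over $S^2$ with exactly three exceptional fibers.*

### Previous proofs

Motegi and Song start from a Seifert fibered $0$-surgery found by Ichihara, Motegi and Song [IMS], and twist one component of a two-bridge link along the other. They identify the surgered manifold by the Montesinos trick and a sequence of isotopies of the branch link. Hyperbolicity comes from Menasco's theorem on alternating links and a theorem of Aït Nouh, Matignon and Motegi on twisted unknots. The slopes $3,4,5$ are handled separately.

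Deruelle, Miyazaki and Motegi [DMM, Theorem 1.2] later showed that any three consecutive integers are small Seifert fibered slopes of a single hyperbolic knot. That statement does not address tunnel number. Their proof constructs twisting circles for the trefoil by band sums and diagram isotopies. Its hyperbolicity argument uses results of Miyazaki and Motegi on Seifert fibered surgeries on satellite knots.

### What is new

We give a direct proof of the following statement. It implies Theorem 1 on taking $m$ large.

**Theorem 2.** *There is a constant $N\ge 3$ with the following property. For all integers $n,m$ with $m\ge N$ and $|n-2m|\ge N$, there is a tunnel number one hyperbolic knot $K_{n,m}\subset S^3$ whose $n$-surgery is a Seifert fiber space over $S^2$ with exactly three exceptional fibers, of indices*
$$2m-1,\qquad 2m+1,\qquad |2m(n-2m)+1|.$$
*For fixed $n$, these knots are pairwise distinct.*

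Two ideas shorten the proof.

* **The knot comes from the axis of a pure 3-braid.** Zero surgery on the axis gives $S^2\times S^1$, where a Möbius transformation of each sphere straightens the three strands. So the Seifert fibration is given by a formula: its fibers are the level curves of a cross-ratio. This replaces the branched cover and the isotopies.
* **There is a spare parameter.** With $n$ fixed, we can let $m\to\infty$, and hyperbolicity follows from Thurston's Dehn surgery theorem for one fixed link. This replaces the theorems on twisted unknots or satellite knots, and it removes the special slopes.

Twisting along an unknot that becomes a fiber, and that links the knot once, is the device used in [MS]. The straightening of three points on a sphere is classical. Armas-Sanabria and Eudave-Muñoz [AE] noted that surgeries on a link associated with pure 3-braids produce many knots with Seifert fibered surgeries.

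We do not claim that the knots themselves are new. At $m=2$ our indices are the indices $3,5,|4n-15|$ of [MS], and the case $n=0$ goes back to [IMS].

## 2. Standard facts

The proof uses four general facts.

**(A) Rolfsen twists** [R, §9H]. In a surgery description, an unknotted component $c$ with coefficient $-1/s$ may be deleted after giving $s$ right-handed full twists to the strands through a disc bounded by $c$. For other components $x\ne y$, the coefficient of $x$ increases by $s\operatorname{lk}(x,c)^2$, and $\operatorname{lk}(x,y)$ increases by $s\operatorname{lk}(x,c)\operatorname{lk}(y,c)$.

**(B) Surgery on fibers** [H, §2.1]. Perform surgery on circles $\{p_i\}\times S^1$ in $S^2\times S^1$, along slopes that meet the product fiber $d_i\geq1$ times. The result is Seifert fibered over $S^2$. The new cores are fibers of index $d_i$, and all other fibers are regular.

**(C) Hyperbolization of mapping tori** [T2, O]. The mapping torus of a pseudo-Anosov map of a punctured surface has a complete hyperbolic metric of finite volume. We use this for one linear map of the four-punctured sphere. For an elementary approach to that case, see [G].

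**(D) Hyperbolic Dehn surgery** [T1, Theorem 5.8.2]. Let $X$ be an orientable cusped hyperbolic 3-manifold of finite volume. There is a finite set of slopes on each cusp such that filling any of the cusps along slopes outside these sets gives a hyperbolic manifold of finite volume.

Recall also that a nontrivial knot has *tunnel number one* if its exterior splits into a genus two handlebody and a collar of the boundary with one 1-handle attached. The core of that handle, extended through the collar, is the tunnel.

## 3. Proof of Theorem 2

### The link

Let $D=\{z\in\mathbb C:|z|\le4\}$. Embed $V=D\times S^1$ in $S^3$ in the standard way, as the exterior of an unknot $k$. Three points $z_1,z_2,z_3\in D$ start at $-3,-1,1$ and move in two stages as $\theta$ goes round $S^1$.

1. The point $z_1$ travels once counterclockwise round the boundary of the half-disc $\{|z|\le3,\ \operatorname{Re}z\le0\}$, while $z_2$ and $z_3$ stay fixed.
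2. The points $z_2$ and $z_3=-z_2$ make one full clockwise turn about $0$, while $z_1$ stays fixed.

The curves $c_i=\{(z_i(\theta),\theta)\}$ form the closure of the pure braid $\sigma_1^2\sigma_2^{-2}$, with axis $k$. This closed braid is a connected sum of two Hopf links: $c_2$ is an unknot, and $c_1,c_3$ are two of its meridians.

The linking number $\ell_{ij}=\operatorname{lk}(c_i,c_j)$ is the winding number of $z_i-z_j$ about $0$. Thus, with $k$ suitably oriented,
$$\ell_{12}=1,\qquad \ell_{23}=-1,\qquad \ell_{13}=0,\qquad \operatorname{lk}(k,c_i)=1.$$

Let $m\ge2$, put $t=n-2m$, and assume $t\neq0$. Perform surgery on $c_1,c_2,c_3$ with coefficients
$$r_1=-\frac1m,\qquad r_2=-2m-\frac1t=-\frac{2mt+1}{t},\qquad r_3=-\frac1m. \tag{1}$$
Let $K=K_{n,m}$ be the image of $k$.

### Step 1. The knot $K$ lies in $S^3$, and slope $0$ on $k$ becomes slope $n$ on $K$

Use (A) to delete $c_1$ and $c_3$, twisting $m$ times along each. Since they are meridians of $c_2$, the curve $c_2$ stays unknotted. Its coefficient becomes $r_2+2m=-1/t$. The slope $0$ on $k$ becomes $2m$, and $\operatorname{lk}(k,c_2)$ becomes $1+m-m=1$.

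Now delete $c_2$ by twisting $t$ times. No surgery curves remain, so the ambient manifold is $S^3$. The slope on $k$ has become $2m+t=n$.

### Step 2. The $n$-surgery is Seifert fibered with the stated indices

By Step 1, the $n$-surgery on $K$ is the result of $0$-surgery on $k$ together with the surgeries (1). The $0$-surgery caps off each disc $D\times\{\theta\}$, giving $\widehat{\mathbb C}\times S^1$, where $\widehat{\mathbb C}$ is the Riemann sphere.

For $\{i,j,h\}=\{1,2,3\}$, consider the cross-ratio
$$w(z,\theta)=\frac{(z-z_i)(z_j-z_h)}{(z-z_h)(z_j-z_i)}, \tag{2}$$
where $z_1,z_2,z_3$ are evaluated at $\theta$. For each $\theta$, this is the Möbius transformation taking $z_i,z_j,z_h$ to $0,1,\infty$. So $(w,\theta)$ is a new product structure on $\widehat{\mathbb C}\times S^1$, in which $c_1,c_2,c_3$ are circle fibers. Permuting $i,j,h$ changes $w$ by a fixed Möbius transformation, so it does not change the fibers.

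A fiber $z=z(\theta)$ close to $c_i$ runs once along $c_i$. Its slope is therefore an integer $f_i$, namely the winding number of $z-z_i$. Along this fiber, (2) is a nonzero constant, and $z-z_h$ has winding number $\ell_{ih}$. Taking winding numbers in (2) gives
$$f_i=\ell_{ij}+\ell_{ih}-\ell_{jh},\qquad\text{so}\qquad (f_1,f_2,f_3)=(2,0,-2).$$

A slope $p/q$ meets the slope $f_i$ exactly $|p-qf_i|$ times. For the slopes (1), these numbers are
$$2m+1,\qquad |2mt+1|,\qquad 2m-1.$$
All three are at least $2m-1\ge3$. By (B), the surgered manifold is Seifert fibered over $S^2$ with exactly three exceptional fibers, of these indices.

### Step 3. The knot $K$ is hyperbolic when $m$ and $|t|$ are large

The complement $X$ of $k\cup c_1\cup c_2\cup c_3$ is the mapping torus of $\sigma_1^2\sigma_2^{-2}$ acting on the four-punctured sphere. View this surface as $(\mathbb R^2/\mathbb Z^2)/\pm1$ with its four branch points removed. The half twists $\sigma_1$ and $\sigma_2$ are induced by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. So the monodromy is induced by
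$$\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2&1\end{pmatrix}=\begin{pmatrix}5&2\\2&1\end{pmatrix}.$$
The trace is $6>2$, so the monodromy is pseudo-Anosov. By (C), $X$ is hyperbolic.

The manifold $X$ does not depend on $n$ or $m$. Choose $N\ge3$ greater than $|q|$ for each of the finitely many slopes $p/q$ excluded by (D). In lowest terms, the slopes (1) have denominators $m,|t|,m$. Hence $S^3-K$ is hyperbolic whenever $m,|t|\ge N$. In particular, $K$ is then nontrivial.

### Step 4. The knot $K$ has tunnel number one

We split $V$ along a genus two surface so that each $c_i$ is the core of a solid torus summand.

Let $U=\{|z|\le3\}\times S^1$. In each meridian disc $\{|z|\le 3\}\times\{\theta\}$, take the diameter perpendicular to the segment $[z_2,z_3]$. These diameters sweep out an annulus $A$, which cuts $U$ into two solid tori with cores $c_2$ and $c_3$.

By construction, $c_1$ is the union of a spanning arc $\delta$ of $A$ and an arc $\varepsilon\subset\partial U$. The arc $\delta$ is traced while $z_1$ moves along the imaginary axis.

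Remove from $U$ a thin tube $T$ about $\delta$, and call the result $H$. What remains of $A$ is a disc. So $H$ consists of two solid tori $V_2,V_3$, with cores $c_2,c_3$, glued along a disc.

The rest of $V$ is $W=C\cup T$, where $C=\{3\le|z|\le4\}\times S^1$ is a collar of $\partial V$. Let $B$ be a half-ball neighborhood of $\varepsilon$ in $C$ containing the two ends of $T$. Then $V_1=B\cup T$ is a solid torus, and $c_1$ is its core once we push $\varepsilon$ slightly into $B$. The solid torus $V_1$ meets $\overline{C-B}\cong\partial V\times I$ in a disc.

Writing $\natural$ for gluing along a boundary disc, we have shown that
$$V=W\cup H,\qquad W\cong(\partial V\times I)\,\natural\,V_1,\qquad H=V_2\,\natural\,V_3 .$$
The surgeries (1) replace each $V_i$ by another solid torus. So $W$ remains a collar with one 1-handle, and $H$ remains a genus two handlebody. Their union is now the exterior of $K$. Hence $K$, being nontrivial, has tunnel number one.

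This completes the proof of Theorem 1.

### Distinctness

For $m\ge3$, the indices in Step 2 are all at least $5$. The fundamental group of the $n$-surgery, modulo its center, is then the hyperbolic triangle group with these indices. The least order of a maximal finite subgroup of this group is the least index, $2m-1$. So for fixed $n$, the knot $K_{n,m}$ determines $m$. This completes the proof of Theorem 2. ∎

## 4. Two remarks

Neither remark is needed for the proof.

**A check on the signs.** Step 2 gives an Euler number equal, up to sign, to
$$\sum_{i=1}^3\frac1{r_i-f_i}=-\frac{m}{2m+1}-\frac{t}{2mt+1}+\frac{m}{2m-1}=\frac{n}{(4m^2-1)(2mt+1)}.$$
So the first homology has order $|n|$, and is infinite when $n=0$, as it must be. For $m=2$, the three summands are, up to order and a common sign, the fractions $\frac25,-\frac23,\frac{n-4}{4n-15}$ of the Montesinos link in [MS].

**One may take $N=42$.** To see this, replace (D) by the 6-theorem of Agol and Lackenby, in the following form (see [P, Chapter 8]). If some cusps are filled along slopes of length greater than $6$, measured on disjoint embedded cusp tori, then the result is hyperbolic.

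By Shimizu's lemma, the cusp neighborhoods of $X$ whose boundary tori have shortest geodesic of length $1$ have embedded, pairwise disjoint interiors. These tori have area at least $\sqrt3/2$. Shrinking slightly gives disjoint embedded cusp tori of area at least $0.86$.

Filling one $c_i$ along its meridian leaves the complement of a closed pure 2-braid and its axis. This is a thrice-punctured sphere times a circle, which is not hyperbolic. So the meridian of each $c_i$ has length at most $6$.

The meridian and a slope $p/q$ span a parallelogram of area at least $0.86|q|$. Hence $p/q$ has length at least $0.86|q|/6$, which exceeds $6$ when $|q|\ge42$. In particular, $K_{n,\,|n|+42}$ is an explicit knot satisfying Theorem 1.
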